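\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Multiply-periodic CNMC hypersurfaces]{A short construction of multiply-periodic hypersurfaces with constant nonlocal mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Minlend, Niang and Thiam on multiply-periodic sets with constant nonlocal mean curvature that bifurcate from parallel slabs. The curvature of a graph is factored into two bounded linear maps and one superposition operator on a Banach algebra, which makes its smoothness and its linearization immediate. No regularity theory for nonlocal equations is quoted.
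\end{abstract}

\maketitle

\section{Introduction and main result}

Fix $N\ge2$ and $0<\alpha<\beta<1$, and write $n=N-1$. The nonlocal mean curvature (NMC) of an open set $E\subset\R^N$ at a point $x\in\partial E$ is
\begin{equation}\label{eq:def}
H_E(x)=\lim_{\varepsilon\to0}\int_{|y-x|\ge\varepsilon}\frac{1_{E^c}(y)-1_E(y)}{|x-y|^{N+\alpha}}\,dy .
\end{equation}
We call $E$ a \emph{CNMC set} when $H_E$ is constant on $\partial E$.

This curvature goes back to Caffarelli and Souganidis \cite{CS} and to Caffarelli, Roquejoffre and Savin \cite{CRS}. Smooth bounded CNMC sets are balls \cite{CFSW,CFMN}, but there are many unbounded ones. Cabr\'e, Fall, Sol\`a-Morales and Weth \cite{CFSW} found periodic bands in the plane, and Cabr\'e, Fall and Weth found periodic cylinders \cite{CFW} and lattices of near-spheres \cite{CFW2}. A variational approach appears in \cite{DDDV}. For recent work on anisotropic kernels and on stability, see \cite{AB,B}.

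Our subject is the family discovered by Minlend, Niang and Thiam \cite{MNT}. For a bounded positive function $u$ on $\R^n$, put
\[
E_u^0=E_u=\{(s,z)\in\R^n\times\R:|z|<u(s)\},\qquad
E_u^\tau=\bigcup_{q\in\Z}\Bigl(E_u+\frac q\tau e_N\Bigr),
\]
where $0<2|\tau|\sup u<1$, so that the layers are disjoint. All H\"older spaces below consist of bounded functions on $\R^n$. Their norms are written $\|\cdot\|_{j,\beta}$, and $[\,\cdot\,]_\beta$ is the H\"older seminorm. Let
\[
X\subset C^{1,\beta},\qquad Y\subset C^{0,\beta-\alpha}
\]
be the closed subspaces of functions that are $2\pi$-periodic and even in each variable and invariant under permutations of the variables. We also set
\[
\bar v(s)=\sum_{i=1}^n\cos s_i,\qquad
X_\perp=\Bigl\{v\in X:\int_{[-\pi,\pi]^n}v(s)\cos s_i\,ds=0\ \text{ for all } i\Bigr\}.
\]
The following is \cite[Theorem 1.1]{MNT}.

\begin{theorem}\label{th:main}
There are $\lambda_*,\tau_0,b_0>0$ and a unique $C^1$ map
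\[
[0,\tau_0)\times(-b_0,b_0)\to X\times(0,\infty),\qquad(\tau,b)\mapsto(w_{\tau,b},\lambda_{\tau,b}),
\]
such that the following hold.
\begin{itemize}
\item[(i)] $\lambda_{0,0}=\lambda_*$ and $w_{0,0}\equiv\lambda_*$.
\item[(ii)] Each $E^\tau_{w_{\tau,b}}$ is a CNMC set, and its NMC equals that of the flat configuration $E^\tau_{\lambda_{\tau,b}}$.
\item[(iii)] One has $w_{\tau,b}=\lambda_{\tau,b}+b\,(\bar v+v_{\tau,b})$ with $v_{\tau,b}\in X_\perp$ and, for some constant $c$,
\[
|\lambda_{\tau,b}-\lambda_*|+\|v_{\tau,b}\|_{1,\beta}\le c\,(\tau^{1+\alpha}+|b|).
\]
\end{itemize}
\end{theorem}

The case $\tau=0$ concerns a single layer.

\begin{corollary}\label{cor:main}
The sets $E_{w_{0,b}}$, $|b|<b_0$, form a $C^1$ branch of $2\pi\Z^n$-periodic CNMC sets issuing from the slab $E_{\lambda_*}$.
\end{corollary}

As in \cite{CFSW,MNT}, we divide the equation by $b$ and use the implicit function theorem, following Crandall and Rabinowitz \cite{CR}. The work lies in checking the two hypotheses of that theorem, and this is where our proof differs.

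The first hypothesis is the differentiability of the NMC operator between H\"older spaces. In \cite{CFW,MNT} it is obtained by estimating the derivatives of a nonlinear singular kernel through the Fa\`a di Bruno formula, and \cite{MNT} needs a further regularization argument to identify the linearization. For graphs, see also \cite{AFW} and the shorter treatment of Matioc and Walker \cite[Section 2]{MW}, who estimate a class of multilinear singular integrals that is closed under differentiation. Here no nonlinear singular integral is estimated. We factor the NMC of a graph as
\begin{equation}\label{eq:factor}
C^{1,\beta}\xrightarrow{\ \Grad\ }\cA\xrightarrow{\ f\,\mapsto\,F\circ f\ }\cA\xrightarrow{\ \Div\ }C^{0,\beta-\alpha},
\end{equation}
where $\cA$ is a Banach algebra, $F$ is a smooth function of one variable, and the outer maps are bounded and \emph{linear}. Smoothness and linearization then follow from the chain rule. The interactions between different sheets are all values of a single map $P$, which factors in the same way.

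The second hypothesis is the invertibility of the linearized operator. In \cite{MNT} the linear equation is solved in a Sobolev space, and the solution is then improved by two regularity theorems for the fractional Laplacian. We write down an inverse of the principal part and apply the Fredholm alternative.

Several ingredients come from earlier work. The function $F$ appears in \cite{BFV,DDW} and \cite[Lemma 4.1]{CFSW}, and the weak form of the resulting operator is used in \cite{CL}. Gradients and divergences of two-point functions belong to nonlocal vector calculus \cite{DGLZ,MS}, and \cite{HK} applies them to the fractional mean curvature. The bound for $\Div$ is the usual H\"older estimate for the fractional Laplacian \cite{Sil}. Lemma \ref{lem:super} is the classical Taylor argument for superposition operators, which also underlies \cite{MW}. The scaling in Lemma \ref{lem:symbol} is that of \cite{CFSW,MNT}, and Lemma \ref{lem:inverse} adapts the semigroup proof of Schauder estimates \cite{St} to a band-limited kernel. What we add is the use of \eqref{eq:factor}, and of its analogue for $P$, to confine the nonlinearity to one elementary lemma.

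Section \ref{s:formula} derives the formula for the NMC. Section \ref{s:linear} states its differentiability properties and inverts the linearization. Theorem \ref{th:main} is proved in Section \ref{s:proof}, and the differentiability in Section \ref{s:reg}.

\section{The NMC of a stack of perturbed slabs}\label{s:formula}

Let $u\in C^{1,\beta}$ satisfy $\inf u>0$ and $2|\tau|\sup u<1$. We put
\[
H(\tau,u)(s)=H_{E_u^\tau}(s,u(s)).
\]
The reflection $z\mapsto-z$ and the vertical periods preserve $E_u^\tau$, and they carry any boundary point to one of the form $(s,u(s))$. Hence $E_u^\tau$ is a CNMC set exactly when $H(\tau,u)$ is constant.

For $t\in\R^n$ define
\begin{gather*}
\kappa(t,z)=(|t|^2+z^2)^{-\frac{N+\alpha}2},\qquad F(p)=\int_0^p(1+\zeta^2)^{-\frac{N+\alpha}2}d\zeta,\\
K(t,z)=\int_z^\infty\kappa(t,\zeta)\,d\zeta\quad(z>0).
\end{gather*}
The two linear maps in \eqref{eq:factor} are
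\[
\Grad u(s,t)=\frac{u(s)-u(s-t)}{|t|},\qquad
\Div f(s)=\int_{\R^n}\frac{f(s,t)-f(s+t,t)}{|t|^{n+\alpha}}\,dt .
\]
For functions $f,g$ on $\R^n$ with $\inf f+\inf g>0$, and for numbers $a>2\sup u$, let
\begin{align*}
P(f,g)(s)&=\int_{\R^n}K\bigl(t,f(s)+g(s-t)\bigr)\,dt,\\
V(a,u)&=\sum_\pm\bigl[P(a\pm u,-u)-P(a\pm u,u)\bigr].
\end{align*}

\begin{lemma}\label{lem:formula}
The limit defining $H(\tau,u)$ exists, and
\begin{equation}\label{eq:H}
H(\tau,u)=\Div F(\Grad u)+2P(u,u)-2\sum_{q\ge1}V\bigl(q/|\tau|,u\bigr),
\end{equation}
where the series is omitted if $\tau=0$.
\end{lemma}

\begin{proof}
Fix $x=(s,u(s))$, and consider first the subgraph $S=\{z<u\}$. Since $\kappa$ is even, the truncated integral in \eqref{eq:def} for $S$ equals
\[
\int_{|y|\ge\varepsilon}\bigl[1_{S^c}(x+y)-1_S(x-y)\bigr]\kappa(y)\,dy .
\]
At $y=(t,z)$ the bracket is $1_{\{z\ge z_1\}}-1_{\{z>z_2\}}$, where $z_1=u(s+t)-u(s)$ and $z_2=u(s)-u(s-t)$. We have $|z_1-z_2|\le C|t|^{1+\beta}$, $|z_1-z_2|\le C$ and $\kappa\le|t|^{-n-1-\alpha}$. As $\beta>\alpha$, the integrand is integrable on $\R^N$. Thus
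\[
H_S(x)=\int_{\R^n}\int_{z_1}^{z_2}\kappa(t,z)\,dz\,dt
=\int_{\R^n}\frac{F(z_2/|t|)-F(z_1/|t|)}{|t|^{n+\alpha}}\,dt=\Div F(\Grad u)(s).
\]

To pass from $S$ to $E_u^\tau$, we remove $\{z\le-u\}$ and add the layers $E_u\mp ae_N$ with $a=q/|\tau|$, $q\ge1$. These sets stay at a positive distance from $x$. Removing a set increases \eqref{eq:def} by twice the integral of $\kappa(x-\cdot)$ over that set, and adding one has the opposite effect.

The point $(s-t,u(s)-z)$ lies in the removed set exactly when $z\ge u(s)+u(s-t)$. This gives the term $2P(u,u)(s)$. The point $(s-t,u(s)\mp z)$ lies in $E_u\mp ae_N$ exactly when $|z-(a\pm u(s))|<u(s-t)$. So the integrals over these two layers add up to $V(a,u)(s)$.
\end{proof}

\section{The linearized operator}\label{s:linear}

\subsection{Differentiability}
Given $m>0$, let
\[
U=\{u\in C^{1,\beta}:\inf u>0,\ \|u\|_{1,\beta}<m\},\qquad I=\Bigl(-\frac1{4m},\frac1{4m}\Bigr).
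\]
The proof of the next proposition occupies Section \ref{s:reg}, which does not depend on Sections \ref{s:linear} and \ref{s:proof}.

\begin{proposition}\label{prop:smooth}
For $\tau\in I$, the map $H(\tau,\cdot):U\to C^{0,\beta-\alpha}$ is smooth. For every $j\ge0$, the derivative $D_u^jH$ is of class $C^1$ on $I\times U$, and $\|\partial_\tau D_u^jH(\tau,u)\|\le C_j|\tau|^\alpha$ there. At a constant $\lambda\in U$, the operator $L_\lambda=D_uH(0,\lambda)$ is given by
\begin{equation}\label{eq:L}
L_\lambda v(s)=\Lambda v(s)-2\int_{\R^n}\kappa(t,2\lambda)\bigl(v(s)+v(s-t)\bigr)\,dt,
\end{equation}
where
\[
\Lambda v(s)=\Div\Grad v(s)=\int_{\R^n}\frac{2v(s)-v(s-t)-v(s+t)}{|t|^{N+\alpha}}\,dt .
\]
\end{proposition}

By \eqref{eq:def}, $H(\tau,\cdot)$ commutes with the isometries of $\R^n$. It therefore sends constants to constants and $U\cap X$ into $Y$. In particular $L_\lambda:X\to Y$ is bounded for every $\lambda>0$.

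\subsection{Inversion at the critical width}
We say that an operator has \emph{symbol} $\sigma$ if it multiplies the Fourier coefficient $\hat v(k)$, $k\in\Z^n$, of each periodic function $v$ in its domain by $\sigma(k)$. Put
\[
A=2\int_{\R^n}\frac{1-\cos t_1}{|t|^{N+\alpha}}\,dt>0,\qquad
\mu(r)=A-2\int_{\R^n}(1+\cos t_1)\,\kappa(t,2r)\,dt\quad(r>0).
\]

\begin{lemma}\label{lem:symbol}
The symbol of $\Lambda$ is $A|k|^{1+\alpha}$. The symbol of $L_\lambda$ is negative at $k=0$ and equals $|k|^{1+\alpha}\mu(\lambda|k|)$ for $k\ne0$. Moreover $\mu'>0$, and $\mu$ has exactly one zero $\lambda_*$.
\end{lemma}

\begin{proof}
The integrals in $\Lambda$ and $L_\lambda$ converge absolutely, uniformly in $s$. By Fubini's theorem, the symbol of $L_\lambda$ is
\[
2\int_{\R^n}\frac{1-\cos(k\cdot t)}{|t|^{N+\alpha}}\,dt-2\int_{\R^n}\bigl(1+\cos(k\cdot t)\bigr)\kappa(t,2\lambda)\,dt,
\]
and the first term is the symbol of $\Lambda$. The case $k=0$ is clear. For $k\neq0$, rotate $k$ to $|k|e_1$ and replace $t$ by $t/|k|$.

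Since $\partial_z\kappa<0$ for $z>0$, we have $\mu'>0$. Monotone convergence gives $\mu(0+)=-\infty$ and $\mu(\infty)=A>0$.
\end{proof}

\begin{lemma}\label{lem:inverse}
There is a bounded operator $\cR:Y\to X$ whose symbol is positive and equals $(A|k|^{1+\alpha})^{-1}$ for $k\ne0$.
\end{lemma}

\begin{proof}
Take a smooth radial function $\chi\ge0$, supported in the unit ball of $\R^n$, with $\chi(0)>0$ and $\int_0^1r^\alpha\chi(re_1)\,dr=1/A$. Let $\eta$ be the real radial Schwartz function with $\int\eta(t)e^{-i\xi\cdot t}dt=\chi(\xi)$. For $g\in Y$ define
\[
g_r(s)=\int_{\R^n}\eta(t)\,g(s-rt)\,dt,\qquad \cR g=\int_0^1r^\alpha g_r\,dr .
\]
Then $\cR g$ has the symmetries of $g$, and $\|\cR g\|_\infty\le C\|g\|_\infty$. The symbol of $\cR$ is $\int_0^1r^\alpha\chi(rk)\,dr>0$. For $|k|\ge1$, the substitution $r\mapsto r/|k|$ shows that it equals $(A|k|^{1+\alpha})^{-1}$.

For $j=1,2$, the derivatives $\nabla^j\eta$ have integral zero, so
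\[
|\nabla^jg_r(s)|=r^{-j}\Bigl|\int_{\R^n}\nabla^j\eta(t)\bigl(g(s-rt)-g(s)\bigr)dt\Bigr|\le Cr^{\beta-\alpha-j}[g]_{\beta-\alpha}.
\]
It follows that $\cR g\in C^1$, that $\|\nabla\cR g\|_\infty\le C[g]_{\beta-\alpha}$, and that
\[
|\nabla\cR g(s+h)-\nabla\cR g(s)|\le C[g]_{\beta-\alpha}\int_0^\infty r^{\beta-2}\min(r,|h|)\,dr=C'[g]_{\beta-\alpha}|h|^\beta.\qedhere
\]
\end{proof}

For $v\in X$, the $2n$ coefficients $\hat v(k)$ with $|k|=1$ are equal. Hence $X=\R\bar v\oplus X_\perp$, and the associated projection $\Pi$ onto $\R\bar v$ has symbol $1_{\{|k|=1\}}$.

\begin{proposition}\label{prop:iso}
The operator $\cM=L_{\lambda_*}+\mu'(\lambda_*)\Pi$ is an isomorphism from $X$ onto $Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:symbol}, the symbol of $\cM$ never vanishes. So $\cM$ and $\cM\cR$ are injective. By \eqref{eq:L}, the operator $B=\cM-\Lambda$ is bounded from $X$ to $X$. Comparing Fourier coefficients, we get
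\[
\cM\cR g=g-\hat g(0)+B\cR g\qquad(g\in Y).
\]
The embedding $X\subset Y$ is compact by the Arzel\`a--Ascoli theorem, so $\cM\cR$ is a compact perturbation of the identity of $Y$. By the Fredholm alternative it is onto. Hence $\cM$ is onto as well.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

\emph{Existence.} Take $m=2\lambda_*$, so that $\lambda_*\in U$. For $(\tau,b,\lambda,v)$ near $(0,0,\lambda_*,0)$ in $\R^3\times X_\perp$, the functions $\lambda+\rho b(\bar v+v)$, $0\le\rho\le1$, lie in $U$, and we define
\[
\Phi(\tau,b,\lambda,v)=\int_0^1D_uH\bigl(\tau,\lambda+\rho b(\bar v+v)\bigr)[\bar v+v]\,d\rho\in Y .
\]
By Proposition \ref{prop:smooth}, $\Phi$ is of class $C^1$ and $\|\partial_\tau\Phi\|\le C|\tau|^\alpha$. Also
\begin{equation}\label{eq:Phi}
b\,\Phi(\tau,b,\lambda,v)=H\bigl(\tau,\lambda+b(\bar v+v)\bigr)-H(\tau,\lambda).
\end{equation}
Lemma \ref{lem:symbol} gives $\Phi(0,0,\lambda,v)=\mu(\lambda)\bar v+L_\lambda v$. This vanishes at $(\lambda_*,0)$, where its derivative is
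\[
(\ell,v)\mapsto\ell\mu'(\lambda_*)\bar v+L_{\lambda_*}v=\cM(\ell\bar v+v).
\]
By Proposition \ref{prop:iso}, this is an isomorphism from $\R\times X_\perp$ onto $Y$.

We now restrict $\Phi$ to a neighbourhood of $(0,0,\lambda_*,0)$ on which $\partial_b\Phi$ and $(D_{(\lambda,v)}\Phi)^{-1}$ are bounded, and apply the implicit function theorem. We obtain $\tau_0,b_0>0$ and an open neighbourhood $\cW$ of $(\lambda_*,0)$ with the following property. For $|\tau|<\tau_0$ and $|b|<b_0$, the equation $\Phi(\tau,b,\cdot,\cdot)=0$ has exactly one solution $y(\tau,b)=(\lambda_{\tau,b},v_{\tau,b})$ in $\cW$, and $y$ is of class $C^1$.

Set $w_{\tau,b}=\lambda_{\tau,b}+b(\bar v+v_{\tau,b})$. Then (i) holds, and (ii) follows from \eqref{eq:Phi} because $H(\tau,\lambda)$ is a constant function. Differentiating the equation for $y$ gives $\|\partial_\tau y\|\le C|\tau|^\alpha$ and $\|\partial_by\|\le C$. Integration from $(0,0)$ to $(\tau,0)$ and then to $(\tau,b)$ yields (iii).

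\smallskip
\emph{Uniqueness.} Let $(\tilde w,\tilde\lambda)$ be another map with the stated properties, and put $\tilde y=(\tilde\lambda,\tilde v)$, with $\tilde v$ as in (iii). For $b\neq0$ we have $\tilde v=(\tilde w-\tilde\lambda)/b-\bar v$, so $\tilde y$ is continuous there. By (ii) and \eqref{eq:Phi}, we have $\tilde y=y$ at any point with $b\ne0$ at which $\tilde y\in\cW$.

Hence, in each of the two connected sets $[0,\tau_0)\times\{0<\pm b<b_0\}$, the set $\{\tilde y=y\}$ is both open and closed. It is nonempty by the estimate in (iii). So $(\tilde w,\tilde\lambda)=(w,\lambda)$ for $b\ne0$, and by continuity also for $b=0$. This proves Theorem \ref{th:main}, and with it Corollary \ref{cor:main}. \qed

\section{Smoothness of the NMC operator}\label{s:reg}

Let $\cA$ be the space of continuous functions $f$ on $\R^n\times(\R^n\setminus\{0\})$ for which
\[
\|f\|_\cA=\sup_{t\ne0}\|f(\cdot,t)\|_{0,\beta}<\infty .
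\]
It is a Banach algebra under pointwise multiplication, because $C^{0,\beta}$ is one.

\begin{lemma}\label{lem:linear}
The linear maps $\Grad:C^{1,\beta}\to\cA$ and $\Div:\cA\to C^{0,\beta-\alpha}$ are bounded.
\end{lemma}

\begin{proof}
The first claim follows from $\Grad u(s,t)=\int_0^1\nabla u(s-\rho t)\cdot\frac t{|t|}\,d\rho$. For the second, let $\|f\|_\cA\le1$ and $\varphi(s,t)=f(s,t)-f(s+t,t)$. Then
\[
|\varphi(s,t)|\le2\min(|t|,1)^\beta,\qquad|\varphi(s+h,t)-\varphi(s,t)|\le2\min(|t|,|h|)^\beta .
\]
It remains to use $\int_{\R^n}\min(|t|,r)^\beta|t|^{-n-\alpha}dt=Cr^{\beta-\alpha}$ with $r=1$ and $r=|h|$.
\end{proof}

\begin{lemma}\label{lem:super}
Let $J$ be an open interval and $G$ a function on $(\R^n\setminus\{0\})\times J$. Assume that every $\partial_z^jG(t,z)$, $j\ge0$, is continuous, and is bounded when $z$ stays in a compact subset of $J$. Then
\[
\cN_G(f)(s,t)=G(t,f(s,t))
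\]
defines a smooth map into $\cA$ on the open set of those $f\in\cA$ whose values lie in a compact subset of $J$. Its derivatives are
\[
D^j\cN_G(f)[h_1,\dots,h_j]=\cN_{\partial_z^jG}(f)\,h_1\cdots h_j .
\]
\end{lemma}

\begin{proof}
If an interval $J'\subset J$ contains the values of $f$, the mean value theorem gives
\begin{equation}\label{eq:comp}
\|G(t,f(\cdot,t))\|_{0,\beta}\le\sup_{J'}|G(t,\cdot)|+[f(\cdot,t)]_\beta\,\sup_{J'}|\partial_zG(t,\cdot)| .
\end{equation}
So $\cN_G$ takes values in $\cA$ and is locally bounded, and the same is true of each $\cN_{\partial_z^jG}$. For small $h\in\cA$, Taylor's formula gives the pointwise identity
\[
\cN_G(f+h)-\cN_G(f)-\cN_{\partial_zG}(f)\,h=h^2\int_0^1(1-\rho)\,\cN_{\partial_z^2G}(f+\rho h)\,d\rho .
\]
The right side has norm $O(\|h\|_\cA^2)$. Hence $D\cN_G(f)$ exists and is multiplication by $\cN_{\partial_zG}(f)$. Since $\partial_zG$ satisfies the same assumptions as $G$, the lemma follows by induction.
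\end{proof}

\begin{lemma}\label{lem:P}
The map $P$ is smooth from $\{(f,g)\in C^{0,\beta}\times C^{0,\beta}:\inf f+\inf g>0\}$ to $C^{0,\beta}$. With $\delta=\inf f+\inf g$, we have
\begin{equation}\label{eq:P}
\|D^jP(f,g)\|\le C_j\,\delta^{-\alpha-j}\Bigl(1+\frac{[f]_\beta+[g]_\beta}\delta\Bigr)\qquad(j\ge0).
\end{equation}
\end{lemma}

\begin{proof}
For $z>0$ we have
\begin{equation}\label{eq:K}
|\partial_z^jK(t,z)|\le C_j(|t|+z)^{-n-\alpha-j}.
\end{equation}
For $j\ge1$ this follows from the homogeneity of $\partial_zK=-\kappa$, and for $j=0$ by integration. Let $\omega(t)=(1+|t|)^{-n-\alpha}$. By \eqref{eq:K}, Lemma \ref{lem:super} applies to $G=K/\omega$ on $J=(0,\infty)$. Now $P$ is the composition of three maps: the bounded linear map $(f,g)\mapsto f(s)+g(s-t)$ into $\cA$, the map $\cN_G$, and the bounded linear map $\varphi\mapsto\int\varphi(\cdot,t)\omega(t)\,dt$ from $\cA$ to $C^{0,\beta}$. So $P$ is smooth, and
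\begin{equation}\label{eq:DP}
D^jP(f,g)[(f_i,g_i)_{i\le j}](s)=\int_{\R^n}\partial_z^jK\bigl(t,f(s)+g(s-t)\bigr)\prod_{i=1}^j\bigl(f_i(s)+g_i(s-t)\bigr)\,dt .
\end{equation}
By \eqref{eq:comp} and \eqref{eq:K}, for fixed $t$ the first factor of the integrand has $C^{0,\beta}$ norm at most $C_j(|t|+\delta)^{-n-\alpha-j}\bigl(1+([f]_\beta+[g]_\beta)/\delta\bigr)$. Integrating in $t$ gives \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
By Lemmas \ref{lem:linear}, \ref{lem:super} and \ref{lem:P}, the map
\[
H(0,u)=\Div F(\Grad u)+2P(u,u)
\]
is smooth from $U$ to $C^{0,\beta-\alpha}$. Since $F'(0)=1$ and $\partial_zK=-\kappa$, the chain rule and \eqref{eq:DP} give \eqref{eq:L}.

It remains to treat the series in \eqref{eq:H}. By Lemma \ref{lem:P}, $V$ is smooth from $(4m,\infty)\times U$ to $C^{0,\beta}\subset C^{0,\beta-\alpha}$, and
\[
V(a,u)=-\sum_\pm\int_{-1}^1DP(a\pm u,\rho u)[(0,u)]\,d\rho .
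\]
At the points $(f,g)=(a\pm u,\rho u)$ we have $\delta\ge a/2$ and $[f]_\beta+[g]_\beta\le C\delta$. Applying $\partial_a^iD_u^j$ to the integrand produces finitely many terms, each containing a derivative $D^lP$ with $l\ge i+1$. So \eqref{eq:P} gives
\[
\|\partial_a^iD_u^jV(a,u)\|\le C_{i,j}\,a^{-1-\alpha-i},
\]
with constants that may depend on $m$. Put $V_q(\tau,u)=V(q/|\tau|,u)$ for $\tau\in I\setminus\{0\}$, and $V_q(0,u)=0$. For $\tau\ne0$ and $j\ge0$ we obtain
\[
\|D_u^jV_q(\tau,u)\|\le C_j\frac{|\tau|^{1+\alpha}}{q^{1+\alpha}},\qquad
\|\partial_\tau D_u^jV_q(\tau,u)\|\le C_j\frac q{\tau^2}\Bigl(\frac{|\tau|}q\Bigr)^{2+\alpha}=C_j\frac{|\tau|^\alpha}{q^{1+\alpha}} .
\]
These bounds show that each $D_u^jV_q$ is of class $C^1$ on all of $I\times U$, with derivative zero at $\tau=0$. They are summable in $q$, uniformly on $I\times U$, so the series may be differentiated term by term. This gives the stated regularity and the bound for $\partial_\tau D_u^jH$.
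\end{proof}

\end{document}
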